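\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,mathptmx,hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\re^n}
\newcommand{\rl}{\re^{n-1}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\g}{\gamma_0}
\newcommand{\Cb}{C_{\operatorname{b}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nrm}[2]{\|\,#1\,|\,#2\|}

\newtheorem*{MainThm}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title[Traces\,---\,a short proof]{The trace theorem for anisotropic
Besov--Lizorkin--Triebel spaces\\ ---\,a short proof by means of a weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farkas, Johnsen and Sickel determined which anisotropic Besov and
Lizorkin--Triebel spaces have a distributional trace on a hyperplane, and they
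identified every range as an approximation space. Their theorem, with all
borderline cases, is derived here from the scalar Nikol'skij inequality. A
weight in the normal variable lets one argument serve both scales and all
parameters. No atoms, maximal functions, multiplier theorems or embeddings
between the spaces are used.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the complete trace theorem for the
anisotropic Besov spaces $B^{s,a}_{p,q}$ and Lizorkin--Triebel spaces
$F^{s,a}_{p,q}$ on $\rn$, $n\ge2$. Appendix~\ref{spaces-app} contains the
definitions of these, of the approximation spaces $A^{\sigma,a'}_{p,r}$ and of
the dyadic blocks $\Delta_jf$.

The operator in question sends $f(x',x_n)$ to $f(x',0)$. For a tempered
distribution $f$ this means, as in \cite{FJS}, that
\begin{equation}\label{trace-eq}
  \g f=\sum_{j=0}^\infty \Delta_jf(\cdot,0),
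\end{equation}
provided the series converges in $\cs'(\rl)$. To treat the two scales together,
let $X$, its underlying sequence space $\cx$, and $r$ be given by either line of
\begin{equation}\label{X-eq}
\begin{aligned}
  X&=B^{s,a}_{p,q}(\rn), &\qquad \cx&=\ell_q(L_p), &\qquad r&=q;\\
  X&=F^{s,a}_{p,q}(\rn), & \cx&=L_p(\ell_q), & r&=p.
\end{aligned}
\end{equation}
Here $s\in\re$ and $p,q\in\,]0,\infty]$, with $p<\infty$ in the second line. Put
\[
  \sigma=s-\tfrac{a_n}{p},\qquad
  \sigma_0=|a'|\bigl(\tfrac1p-1\bigr)_+,\qquad p_1=\max(1,p).
\]
The result to be proved is due to W.~Farkas, J.~Johnsen and W.~Sickel
\cite{FJS}.

\begin{MainThm}
For every anisotropy $a$ and every $X$ and $r$ as in \eqref{X-eq}, each of these
statements implies the other two:
\begin{itemize}
\item[\textup{(a)}] $\g\colon X\to\cd'(\rl)$ is everywhere defined and
  continuous;
\item[\textup{(b)}] $\g$ is a continuous surjection
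  $X\to A^{\sigma,a'}_{p,r}(\rl)$;
\item[\textup{(c)}] either $\sigma>\sigma_0$, or $\sigma=\sigma_0$ and $r\le1$.
\end{itemize}
When they hold, every $v\in A^{\sigma,a'}_{p,r}$ equals $\g u$ for some $u$ with
$\nrm{u}{X}\le c\,\nrm{v}{A^{\sigma,a'}_{p,r}}$.
\end{MainThm}

One part of this has long had a short proof: J.~Johnsen \cite{Jo00} obtained the
boundedness on Besov spaces from Nikol'skij's inequality in the variable $x_n$.
The other parts have needed more. In \cite{FJS} the trace is shown to exist on
the borderline $F$-spaces through the Sobolev and Jawerth embeddings. Its range
is then shown not to depend on $q$ by the method of M.~Frazier and B.~Jawerth
\cite{FJ}, which uses atomic decompositions and the Fefferman--Stein inequality.
The extensions are estimated with M.~Yamazaki's criteria for series with
spectral conditions \cite{Ya}, and the counterexamples with tensor product
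estimates and a separate argument for $p=\infty$.

Later J.~Johnsen and W.~Sickel \cite{JS} treated the $F$-spaces, even with mixed
norms, without atoms. Their proof is the closest to the present one. It rests on
maximal functions of Peetre--Fefferman--Stein type, a vector-valued Nikol'skij
inequality and the criteria for series, and its theorems on the range concern
$s$ strictly above the borderline.

All of these tools can be replaced by one device, namely to multiply the $j$th
block by a weight $w_j$ concentrated where $|x_n|\sim2^{-ja_n}$. At each point
the weights decay geometrically in $j$ on both sides of their maximum, so they
erase the difference between the sum-exponents. On the other hand, a block
cannot concentrate where its weight is small and yet have a large trace, because
its spectrum is bounded. Thus Johnsen's Besov argument applies to the $F$-spaces
too, including $F^{a_n,a}_{1,\infty}$. Division by the same weights gives the
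extension estimate, and that estimate also yields the necessity of~(c).

Section~\ref{weight-sect} states two lemmas on the weights, and
Section~\ref{trace-sect} their consequences for the trace. The proofs are
gathered in Section~\ref{proof-sect}; that of the main theorem is complete at
the end of Section~\ref{main-ssect}. The appendices hold the definitions and the
classical facts on functions with compact spectra, which are the only
prerequisites.

\section{Weighted inequalities}\label{weight-sect}

Two functions on $\re$ are fixed throughout. The first is the weight
\[
  w(t)=\min(|t|,|t|^{-1})^{\frac1{2p}}
  \qquad(w\equiv1\text{ if }p=\infty),
\]
from which we form $w_j(x)=w(2^{ja_n}x_n)$ for $x\in\rn$ and $j\ge0$. The second
is any $\eta\in\cs(\re)$ with
\[
  \eta(0)=1,\qquad \supp\cf\eta\subset\,]4^{a_n},5^{a_n}[\,.
\]
Since $|t|^{-1/2}$ is integrable near $0$, one has $\eta/w\in L_p(\re)$.

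The first lemma is the only step in the proof of the main theorem at which the
two scales are distinguished.

\begin{lem}\label{seq-lem}
All sequences $(u_j)_{j\ge0}$ of measurable functions on $\rn$ satisfy
\[
  c^{-1}\nrm{w_ju_j}{\ell_r(L_p)}\le\nrm{u_j}{\cx}
  \le c\,\nrm{u_j/w_j}{\ell_r(L_p)}.
\]
\end{lem}

The second says that the zero of $w$ does no harm in Nikol'skij's inequality.

\begin{lem}\label{hole-lem}
If $g\in\cs'(\re)$ has its spectrum in $[-2^{a_n},2^{a_n}]$, then
$|g(0)|\le c\,\|wg\|_p$.
\end{lem}

\begin{rem}
Lemma~\ref{seq-lem} is a smoothed form of the familiar splitting into disjoint
strips $|x_n|\sim2^{-ja_n}$, for which see H.~Triebel \cite[2.7.2]{Tr} and
M.~Frazier and B.~Jawerth \cite[Th.~11.1]{FJ}. The absorption argument behind
Lemma~\ref{hole-lem} is the well-known easy case of the inequalities of
V.~N.~Logvinenko and Yu.~F.~Sereda \cite{LS}. In the Banach range, Nikol'skij
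inequalities with power weights were proved by M.~Meyries and M.~Veraar
\cite{MV12}, who applied the resulting $q$-independent embeddings to traces in
\cite{MV14}.
\end{rem}

\section{Properties of the trace}\label{trace-sect}

\subsection{Restriction and extension}

Call $h=(h_j)_{j\ge0}$ \emph{admissible} if each $h_j\in\cs'(\rl)$ has its
spectrum in $\{|\xi'|_{a'}\le2^j\}$ and
\[
  [h]:=\nrm{2^{j\sigma}h_j}{\ell_r(L_p)}<\infty .
\]
The next two results hold for all parameters in \eqref{X-eq}, whether or not (c)
is fulfilled.

\begin{prop}\label{res-prop}
For $f\in X$, let $h_0=0$ and $h_{j+1}=\Delta_jf(\cdot,0)$. Then $h$ is
admissible and $[h]\le c\,\nrm{f}{X}$.
\end{prop}

\begin{prop}\label{ext-prop}
Let $h$ be admissible and suppose that
\begin{equation}\label{E-eq}
  Eh=\sum_{j=0}^\infty v_j,\qquad v_j(x)=h_j(x')\,\eta(2^{ja_n}x_n),
\end{equation}
converges in $\cs'(\rn)$. Then the dyadic blocks of $Eh$ are
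$0,0,v_0,v_1,\dots$, and $\nrm{Eh}{X}\le c\,[h]$.
\end{prop}

\begin{rem}
For Besov spaces Proposition~\ref{res-prop} is the estimate of \cite{Jo00}, in
the anisotropic form of \cite{FJS}. The series \eqref{E-eq} is, up to the choice
of $\eta$, the extension used in \cite{FJS}; compare \cite[2.7.2]{Tr}. Placing a
spectrum where one member of the partition of unity equals $1$ is a standard way
to compute norms of test functions, as in the proof of \cite[Th.~6]{FJS}. Here
it is applied to the whole extension. The sequences that will disprove (a) when
(c) fails are essentially those of J.~Johnsen \cite[Lem.~2.8]{Jo96} and
\cite[Lem.~1]{FJS}, but now their norms need no separate estimate.
\end{rem}

\subsection{Continuity in the normal variable}

The trace can also be defined as evaluation at $x_n=0$ on $C(\re,\cd'(\rl))$.
The following supplement, which recovers \cite[Prop.~1 and Cor.~1]{FJS}, shows
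that the main theorem holds with this definition as well.

\begin{prop}\label{Cb-prop}
If \textup{(c)} holds, then $X\hookrightarrow\Cb(\re,L_{p_1}(\rl))$, and for
every $f\in X$ the series $\sum\Delta_jf$ converges to $f$ in the latter space.
In particular $\g f$ is the value of $f$ at $x_n=0$.
\end{prop}

\section{Proofs}\label{proof-sect}

\subsection{The weighted inequalities}

\subsubsection{Proof of Lemma~\ref{seq-lem}}
In the Besov case $\cx=\ell_r(L_p)$, and it suffices that $0<w_j\le1$ almost
everywhere.

In the Lizorkin--Triebel case let $x_n\ne0$. The numbers $w_j(x)\le1$ split,
according as $2^{ja_n}|x_n|\le1$ or not, into two geometric progressions with
ratios $2^{\pm a_n/(2p)}$. So for each $\rho\in\,]0,\infty]$ their
$\ell_\rho$-norm is bounded independently of $x$. Taking $\rho=p$ and $\rho=q$
gives, pointwise,
\begin{align*}
  \nrm{w_ju_j}{\ell_p}&\le c\sup_j|u_j|\le c\,\nrm{u_j}{\ell_q},\\
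  \nrm{u_j}{\ell_q}&\le c\sup_j|u_j/w_j|\le c\,\nrm{u_j/w_j}{\ell_p}.
\end{align*}
Now take $L_p$-norms and use that $L_p(\ell_p)=\ell_p(L_p)$. \qed

\subsubsection{Proof of Lemma~\ref{hole-lem}}
We may assume $p<\infty$. The product $\eta g$ is a Schwartz function with
spectrum in a fixed compact set. Hence $M=\|\eta g\|_\infty$ is finite, and
Nikol'skij's inequality \eqref{Nik-eq} gives, for every $\varepsilon>0$,
\[
  M^p\le C\int_\re|\eta g|^p\,dt
  \le 2\varepsilon CM^p+C\int_{|t|\ge\varepsilon}|\eta g|^p\,dt .
\]
Choose $\varepsilon=1/(4C)$ and absorb the first term on the left. The claim
follows, because $|g(0)|\le M$ and $|\eta(t)|\le c\,w(t)$ for
$|t|\ge\varepsilon$. \qed

\subsection{The estimates for restriction and extension}

\subsubsection{Proof of Proposition~\ref{res-prop}}
The spectrum of $\Delta_jf$ lies in $\{|\xi|_a\le2^{j+1}\}$. By
Appendix~\ref{spec-app}, $h_{j+1}$ therefore has the required spectrum, and
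Lemma~\ref{hole-lem} applies to $g(t)=\Delta_jf(x',2^{-ja_n}t)$ for each $x'$.
Substituting $t=2^{ja_n}x_n$ and taking the $L_p$-norm in $x'$, we obtain
\begin{equation}\label{block-eq}
  \|\Delta_jf(\cdot,0)\|_p\le c\,2^{ja_n/p}\,\|w_j\Delta_jf\|_p .
\end{equation}
By Lemma~\ref{seq-lem}, then,
$[h]\le c\,\nrm{w_j2^{js}\Delta_jf}{\ell_r(L_p)}\le c\,\nrm{f}{X}$. \qed

\subsubsection{Proof of Proposition~\ref{ext-prop}}
On the spectrum of $v_j$ one has $|\xi'|_{a'}\le2^j$ and
$4\cdot2^j<|\xi_n|^{1/a_n}<5\cdot2^j$, hence
$2^{j+2}<|\xi|_a<\frac32\,2^{j+2}$ by \eqref{dist-eq}. So \eqref{flat-eq} shows
that $\Delta_kv_j$ equals $v_j$ for $k=j+2$ and $0$ otherwise. As $\Delta_k$ is
continuous on $\cs'$, this identifies the blocks of $Eh$. Lemma~\ref{seq-lem}
now gives
\[
  \nrm{Eh}{X}=4^s\nrm{2^{js}v_j}{\cx}
  \le c\,\nrm{2^{js}v_j/w_j}{\ell_r(L_p)}=c\,\|\eta/w\|_p\,[h],
\]
since $\|v_j/w_j\|_p=2^{-ja_n/p}\|\eta/w\|_p\|h_j\|_p$. \qed

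\subsection{Proof of the main theorem}\label{main-ssect}

For admissible $h$, Nikol'skij's inequality and a dilation give
$\|h_j\|_{p_1}\le c\,2^{j\sigma_0}\|h_j\|_p$. Consequently
\begin{equation}\label{sum-eq}
  \sum_{j=0}^\infty\|h_j\|_{p_1}\le c\,[h]\qquad\text{if (c) holds},
\end{equation}
by a geometric series if $\sigma>\sigma_0$, and by $\ell_r\subset\ell_1$
otherwise.

\medskip
\emph{Step 1: \textup{(c)} implies \textup{(b)}.}
Let $f\in X$. By Proposition~\ref{res-prop} and \eqref{sum-eq} the series
\eqref{trace-eq} converges in $L_{p_1}$, and by the definition \eqref{A-eq} its
sum satisfies $\nrm{\g f}{A^{\sigma,a'}_{p,r}}\le c\,\nrm{f}{X}$.

Conversely, write a given $v\in A^{\sigma,a'}_{p,r}$ as $\sum h_j$ with $h$
admissible and $[h]\le2\nrm{v}{A^{\sigma,a'}_{p,r}}$. Since
$\|v_j\|_{p_1}\le\|\eta\|_{p_1}\|h_j\|_{p_1}$, the series \eqref{E-eq} converges
in $L_{p_1}(\rn)$ by \eqref{sum-eq}. Proposition~\ref{ext-prop} shows that
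$\nrm{Eh}{X}\le c\,[h]$ and that $\g Eh=\sum v_j(\cdot,0)=v$. This proves
surjectivity and the last statement of the theorem.

\medskip
\emph{Step 2: \textup{(b)} implies \textup{(a)}.}
Whenever $A^{\sigma,a'}_{p,r}$ is defined, \eqref{sum-eq} embeds it continuously
into $L_{p_1}$, hence into $\cd'$.

\medskip
\emph{Step 3: \textup{(a)} implies \textup{(c)}.}
Take $g\in\cs(\rl)$ with $\int g=1$ and spectrum in $\{|\xi'|_{a'}\le1\}$. Set
\[
  g_j=g\quad\text{if }p\ge1,\qquad
  g_j=2^{j|a'|}g(2^{ja'}\cdot)\quad\text{if }p<1.
\]
Then $\|g_j\|_p=2^{-j\sigma_0}\|g\|_p$, and $g_j$ has a non-zero limit in
$\cd'$, namely $g$ or $\delta_0$. Let $h^N$ be the admissible sequence with
entries $g_j/N$ for $N<j\le2N$ and $0$ otherwise. The Schwartz functions $Eh^N$
have the traces $\frac1N\sum_{N<j\le2N}g_j$, which tend to the same non-zero
limit. But if (c) fails, then either $\sigma<\sigma_0$, or $\sigma=\sigma_0$ and
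$r>1$, so Proposition~\ref{ext-prop} gives
\[
  \nrm{Eh^N}{X}\le c\,N^{\frac1r-1}\,2^{N(\sigma-\sigma_0)}\longrightarrow0 .
\]
Thus no continuous map $X\to\cd'(\rl)$ agrees with the pointwise restriction on
Schwartz functions with compact spectra, and (a) fails. \qed

\subsection{The supplement on continuity}

\subsubsection*{Proof of Proposition~\ref{Cb-prop}}
Let $W_j(t)=2^{js}\|w_j\,\Delta_jf(\cdot+te_n)\|_p$, where $e_n=(0,\dots,0,1)$.
Applying \eqref{block-eq}, Nikol'skij's inequality and Lemma~\ref{seq-lem} to
the translates of $f$, we find for all $t\in\re$ that
\[
  \|\Delta_jf(\cdot,t)\|_{p_1}\le c\,2^{j(\sigma_0-\sigma)}W_j(t),
  \qquad \nrm{W_j(t)}{\ell_r}\le c\,\nrm{f}{X}.
\]
By (c), therefore, $\sup_t\sum_j\|\Delta_jf(\cdot,t)\|_{p_1}\le c\,\nrm{f}{X}$.
Each block belongs to $\Cb(\re,L_{p_1})$, for $\Delta_jf=\Phi*\Delta_jf$ with
some $\Phi\in\cs$ depending on $j$, whence
\[
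  \|\Delta_jf(\cdot,t+\tau)-\Delta_jf(\cdot,t)\|_{p_1}
  \le c\,\|\Phi(\cdot+\tau e_n)-\Phi\|_1\,\nrm{f}{X}.
\]
Convergence in $\Cb(\re,L_{p_1})$ implies convergence in $\cs'$, so it only
remains to see that $\sum_{j\ge N}\|\Delta_jf(\cdot,t)\|_{p_1}\to0$ uniformly in
$t$.

This is clear if $\sigma>\sigma_0$. Otherwise $r\le1$, and it suffices that
$\sum_{j\ge N}W_j(t)^r\to0$ uniformly. In the Besov case this follows from
$W_j(t)\le2^{js}\|\Delta_jf\|_p$. In the Lizorkin--Triebel case
$H(t)=\int\sup_j|2^{js}\Delta_jf(x',t)|^p\,dx'$ is integrable, and
$\sum_{j\ge N}w(2^{ja_n}\tau)^p\le c\min(1,|2^{Na_n}\tau|^{-1/2})$. So for every
$\delta>0$,
\[
  \sum_{j\ge N}W_j(t)^p\le c\int_{t-\delta}^{t+\delta}H(\tau)\,d\tau
  +c\,(2^{Na_n}\delta)^{-1/2}\,\|H\|_1 .
\]
The right-hand side is made small, uniformly in $t$, by choosing first $\delta$
and then $N$. \qed

\begin{rem}\label{psi-rem}
The partition of unity has been normalised so that \eqref{flat-eq} holds. This
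is customary, as the spaces do not depend on the partition, but even that fact
can be dispensed with. Only Proposition~\ref{ext-prop} used \eqref{flat-eq}. For
an arbitrary $\psi$ as in Appendix~\ref{spaces-app}, the spectrum of $v_j$ shows
that $\Delta_{j+l}v_j=0$ unless $l\in\{2,3\}$. By Lemma~\ref{seq-lem}, the bound
$\nrm{Eh}{X}\le c\,[h]$ then follows from
\begin{equation}\label{psi-eq}
  \|(\Delta_{j+l}v_j)/w_j\|_p\le c\,2^{-ja_n/p}\|h_j\|_p,\qquad l=2,3,
\end{equation}
which a dilation reduces to $j=0$. There $\Delta_lv_0(\cdot,t)=k(\cdot,t)*h_0$,
where $k\in\cs(\rn)$ is given by $\cf k(\xi)=\varphi_l(\xi)\cf\eta(\xi_n)$, and
\[
  \|k(\cdot,t)*h_0\|_p\le c\,\|k(\cdot,t)\|_{\min(1,p)}\,\|h_0\|_p .
\]
For $p\ge1$ this is Young's inequality. For $p<1$ one bounds the $L_1$-norm of
$k(x'-\cdot,t)h_0$ by its $L_p$-norm, using \eqref{Nik-eq}, and takes the
$L_p$-norm in $x'$. The factor $\|k(\cdot,t)\|_{\min(1,p)}$ is bounded and
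rapidly decreasing in $t$, so \eqref{psi-eq} results. Finally, the identity
$\g Eh=v$ in Step~1 now comes from Proposition~\ref{Cb-prop}, since
\eqref{E-eq} converges in $\Cb(\re,L_{p_1})$ by \eqref{sum-eq}.
\end{rem}

\appendix

\section{Notation and function spaces}\label{spaces-app}

The Fourier transform is $\cf f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and
$\supp\cf f$ is called the spectrum of $f$. The $L_p$-quasi-norm in all free
variables is written $\|\cdot\|_p$. In $\ell_q(L_p)$ the $L_p$-norm is taken
first, in $L_p(\ell_q)$ the $\ell_q$-norm over $j\ge0$. By $\Cb(\re,Y)$ we mean
the bounded, uniformly continuous $Y$-valued functions with the supremum norm.
Constants $c$ may vary from place to place, but depend only on $n,a,s,p,q$ and
the fixed auxiliary functions. Finally $t_+=\max(t,0)$.

An anisotropy is a vector $a=(a',a_n)$ with all $a_i\ge1$, and
$|a'|=a_1+\dots+a_{n-1}$. Put $t^a\xi=(t^{a_1}\xi_1,\dots,t^{a_n}\xi_n)$. For
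$\xi\ne0$, let $|\xi|_a$ be the $t>0$ for which $t^{-a}\xi$ is a Euclidean unit
vector, and let $|0|_a=0$; likewise on $\rl$. Then
\begin{equation}\label{dist-eq}
  \max\bigl(|\xi'|_{a'},|\xi_n|^{1/a_n}\bigr)\le|\xi|_a
  \le|\xi'|_{a'}+|\xi_n|^{1/a_n}.
\end{equation}
The left inequality is immediate. If $t$ denotes the right-hand side, then
$a_i\ge1$ gives $|t^{-a}\xi|\le|\xi'|_{a'}/t+|\xi_n|^{1/a_n}/t=1$, which proves
the right one.

Let $\psi\in C_0^\infty(\rn)$ equal $1$ for $|\xi|_a\le1$ and $0$ for
$|\xi|_a\ge2$. Set $\varphi_0=\psi$ and
$\varphi_j=\psi(2^{-ja}\cdot)-\psi(2^{-(j-1)a}\cdot)$ for $j\ge1$. The blocks of
$f\in\cs'(\rn)$ are $\Delta_jf=\cf^{-1}(\varphi_j\cf f)$, and $f=\sum\Delta_jf$
in $\cs'$. The space $X$ in \eqref{X-eq} consists of the $f\in\cs'(\rn)$ with
\[
  \nrm{f}{X}:=\nrm{2^{js}\Delta_jf}{\cx}<\infty .
\]
Outside Remark~\ref{psi-rem} we take $\psi=1$ on all of $\{|\xi|_a\le\frac32\}$,
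so that
\begin{equation}\label{flat-eq}
  \varphi_k(\xi)=1\ \text{ and }\ \varphi_j(\xi)=0\ \ (j\ne k)
  \qquad\text{for }\ 2^k\le|\xi|_a\le\tfrac32\,2^k .
\end{equation}

As in \cite[Def.~1]{FJS}, the space $A^{\sigma,a'}_{p,r}(\rl)$ is defined for
$\sigma>\sigma_0$, and for $\sigma=\sigma_0$ when $r\le1$. Its elements are the
sums in $\cs'(\rl)$ of the admissible sequences of Section~\ref{trace-sect}, and
\begin{equation}\label{A-eq}
  \nrm{v}{A^{\sigma,a'}_{p,r}}
  =\inf\Bigl\{\,[h]\Bigm| h\text{ admissible},\
   v=\sum_{j=0}^\infty h_j\Bigr\}.
\end{equation}

\section{Functions with compact spectra}\label{spec-app}

If $f\in\cs'(\rn)$ has compact spectrum, then
$f(x)=(2\pi)^{-n}\langle\cf f,e^{ix\cdot\xi}\rangle$. Hence $f$ is smooth and
all its derivatives have at most polynomial growth. The formula also shows that
the spectra of $f(\cdot,x_n)$ and $f(x',\cdot)$ lie in the corresponding
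projections of $\supp\cf f$. When $\supp\cf f\subset\{|\xi|_a\le R\}$, these are
contained in $\{|\xi'|_{a'}\le R\}$ and $[-R^{a_n},R^{a_n}]$ by \eqref{dist-eq}.

Nikol'skij's inequality, cf.\ \cite[1.3.2, 1.4.1]{Tr}, states that for a compact
$K\subset\re^m$ and $0<p\le u\le\infty$,
\begin{equation}\label{Nik-eq}
  \|g\|_u\le c(K,p,u)\,\|g\|_p
  \qquad\text{for all $g\in\cs'(\re^m)$ with spectrum in $K$}.
\end{equation}
Here is the classical proof. By $\|g\|_u\le\|g\|_\infty^{1-p/u}\|g\|_p^{p/u}$ it
suffices to treat $p<u=\infty$. Fix $\theta\in\cs$ with compact spectrum and
$\theta(0)=1$. For each $y$, the function $G=\theta(\cdot-y)g$ is in $\cs$ and
satisfies $G=\Phi*G$, with $\Phi\in\cs$ independent of $g$ and $y$. This gives
$\|G\|_\infty\le c\|G\|_p$, by H\"older's inequality if $p\ge1$ and by
$\|G\|_\infty\le\|\Phi\|_\infty\|G\|_\infty^{1-p}\|G\|_p^p$ if $p<1$. Therefore
$|g(y)|=|G(y)|\le c\,\|\theta\|_\infty\|g\|_p$.

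\end{document}
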